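\documentclass[reqno,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Control of the fractional Schr\"odinger equation]{A short proof of the internal controllability of the fractional Schr\"odinger equation on a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of Biccari's theorem that the Schr\"odinger equation for the Dirichlet fractional Laplacian $(-\Delta)^s$, $s\in[1/2,1)$, is null controllable from a neighborhood of part of the boundary. The fractional Pohozaev identity is replaced by the convexity of the energy, and the resulting multiplier estimate is applied to a lowest eigenvector of the truncated Gramian. No regularity theory, boundary trace or interpolation is needed. The proof is the same in every dimension, covers Lipschitz domains, and gives an explicit control time for $s=1/2$.
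\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro_sec}

Let $\Omega\subset\RR^N$, $N\geq1$, be a bounded Lipschitz domain with outer unit normal $\nu$, write $\Omega^c:=\RR^N\setminus\Omega$, and let $T>0$. This paper concerns the control system
\begin{align}\label{control}
	\begin{cases}
		iu_t+(-\Delta)^su=h\chi_\omega, & (x,t)\in\Omega\times(0,T),\\
		u\equiv0, & (x,t)\in\Omega^c\times(0,T),\\
		u(x,0)=u_0(x), & x\in\Omega.
	\end{cases}
\end{align}
For a fixed $\varepsilon>0$, the control $h$ acts in the region
\begin{align}\label{omega}
	\omega:=\Omega\cap\bigcup_{x\in\Gamma_0}B(x,\varepsilon),\qquad
	\Gamma_0:=\big\{x\in\partial\Omega\,:\,\nu(x)\text{ exists and }x\cdot\nu(x)>0\big\}.
\end{align}

The fractional Schr\"odinger equation goes back to Laskin \cite{laskin}. The controllability of \eqref{control} on $C^{1,1}$ domains is the main result of Biccari \cite[Theorem 1.1]{biccari}. Our purpose is to give a simpler proof of that result, in the following slightly stronger form.

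\begin{theorem}\label{main_thm}
Let $\Omega\subset\RR^N$ be a bounded Lipschitz domain, let $\omega$ be given by \eqref{omega}, and set $R:=\sup_{x\in\Omega\setminus\omega}|x|$ (with $R:=0$ if $\omega=\Omega$). Assume one of the following:
\begin{enumerate}
	\item[(i)] $s\in(1/2,1)$ and $T>0$;
	\item[(ii)] $s=1/2$ and $T>2R$.
\end{enumerate}
Then every $u_0\in L^2(\Omega)$ admits a control $h\in L^2(\omega\times(0,T))$ for which the solution of \eqref{control} satisfies $u(\cdot,T)=0$, and
\begin{align*}
	\|h\|_{L^2(\omega\times(0,T))}\leq C\|u_0\|_{L^2(\Omega)}
\end{align*}
with $C$ independent of $u_0$.
\end{theorem}

In particular, any number larger than $2R$ can serve as the time $T_0$ of \cite{biccari}.

The only earlier proof that we know is the original one. It starts from the Pohozaev identity of Ros-Oton and Serra \cite{rs_pohozaev}, which rests on the regularity up to the boundary of $u/\mathrm{dist}(\cdot,\partial\Omega)^s$. A compactness-uniqueness argument gives boundary observability, and commutator estimates turn this into interior observability in $H^s$. Local elliptic estimates and a second compactness argument give observability in $H^{-s}$, and the $L^2$ inequality is reached by interpolation. The same identity underlies the recent work \cite{bwz} on fractional heat and wave equations.

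Our proof has two steps.
\begin{itemize}
	\item We cut off the multiplier $x$ near $\Gamma_0$, so that its flow maps $\Omega$ into itself. A function transported by this flow is still an admissible test function, and convexity gives a Pohozaev \emph{inequality} with no boundary term. This leads at once to an interior estimate at the energy level.
	\item We apply this estimate to the least observable combination of the first $n$ eigenfunctions. If $L^2$ observability failed, these combinations would be bounded in $H^s$, and their limit would contradict unique continuation. One argument thus removes the lower order term and passes from $H^s$ to $L^2$.
\end{itemize}

Several ingredients are borrowed. One-sided variations were used by Ros-Oton and Serra \cite{rs_nonexistence}, with dilations of star-shaped domains, to prove nonexistence results. The kernel \eqref{kernel} is the deformation kernel of Djitte, Fall and Weth \cite{dfw}. For sums of eigenfunctions on $C^{1,1}$ domains, Proposition \ref{pohozaev_prop} also follows from their much deeper identity by discarding the boundary term. Multipliers for the Schr\"odinger equation, and their cut-off and piecewise versions, are classical \cite{machtyngier,liu}, as are the Hilbert Uniqueness Method and compactness-uniqueness \cite{lions}. The use of a bound like \eqref{b_bound} to separate $s=1/2$ from $s>1/2$ comes from \cite{biccari}. Lemma \ref{uc_lemma} goes back to Riesz \cite{riesz} (see also \cite[Theorem 1.2]{gsu}), and we prove it by the known device of differentiating the kernel and approximating by polynomials (compare \cite{im}). None of these results is assumed: beyond the basic properties of $H^s(\RR^N)$ and the spectral theorem, everything is proved below.

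Section \ref{fl_sec} contains what we need about the fractional Laplacian, and Section \ref{schr_sec} proves Theorem \ref{main_thm}. In Section \ref{1d_sec} we recover, as a by-product, the one-dimensional result of \cite{biccari} for arbitrary open control regions. Section \ref{open_sec} lists two questions that the method leaves open.

\section{Fractional Laplace operator: definition, Pohozaev-type inequality and unique continuation}\label{fl_sec}

Throughout, $s\in[1/2,1)$ and functions on $\Omega$ are extended by zero. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\RR^N)$, linear in its first argument, and $\|\cdot\|$ for the norm. Constants $C$ may change from line to line, but never depend on the function being estimated.

\subsection{Definition and well-posedness}

Set
\begin{align*}
	\delta u(x,y):=u(x)-u(y),\qquad d\mu:=\frac{c_{N,s}}{2}\,\frac{dx\,dy}{|x-y|^{N+2s}},
\end{align*}
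where $c_{N,s}>0$ is the usual normalizing constant. The energy form of $(-\Delta)^s$ on $H^s(\RR^N)$ is (see \cite{dpv})
\begin{align*}
	\E(u,w):=\iint_{\RR^{2N}}\delta u\,\overline{\delta w}\,d\mu=\int_{\RR^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat w}\,d\xi,\qquad [u]:=\E(u,u)^{1/2}.
\end{align*}
The space $V:=\{u\in H^s(\RR^N):u=0\text{ a.e. in }\Omega^c\}$ is densely and compactly embedded in $L^2(\Omega)$. The fractional Laplacian with zero exterior condition is the self-adjoint operator $A$ in $L^2(\Omega)$ associated with $\E$ on $V$, so that
\begin{align}\label{weak}
	\E(w,u)=(w,Au)\qquad\text{for all }u\in\D(A),\ w\in V.
\end{align}
It has an orthonormal basis of eigenfunctions $(\phi_k)_{k\geq1}$, with eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$. In particular $\|u\|\leq C[u]$ on $V$. We put $E_n:=\mathrm{span}\{\phi_1,\ldots,\phi_n\}$. The group $e^{itA}$ preserves $E_n$, $\|\cdot\|$ and $[\,\cdot\,]$, and the solution of \eqref{control} is
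\begin{align}\label{duhamel}
	u(t)=e^{itA}\Big(u_0-i\int_0^te^{-i\tau A}\big(h(\tau)\chi_\omega\big)\,d\tau\Big).
\end{align}

All error terms will be handled by the next lemma, in which $\rho(x,y):=\min\{1,|x-y|\}$.

\begin{lemma}\label{product_lemma}
Let $g$ be bounded and Lipschitz on $\RR^N$. For all $u\in H^s(\RR^N)$,
\begin{gather}
	[gu]\leq\|g\|_\infty[u]+C\|u\|,\label{product1}\\
	\Big|\iint g(x)|\delta u|^2\,d\mu-\E(gu,u)\Big|+\iint\rho\,|\delta u|^2\,d\mu\leq C\|u\|\,[u].\label{product2}
\end{gather}
In \eqref{product1}, $g$ may be vector-valued.
\end{lemma}

\begin{proof}
Since $\min\{1,|z|^2\}|z|^{-N-2s}$ is integrable, the functions $\rho\,u(x)$ and $\rho\,u(y)$ have norm $C\|u\|$ in $L^2(\mu)$. Hence $\rho\,\delta u$ and $u(y)\,\delta g$ have norm at most $C\|u\|$. Now write $\delta(gu)=g(x)\,\delta u+u(y)\,\delta g$, and use the triangle and Cauchy--Schwarz inequalities in $L^2(\mu)$.
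\end{proof}

\subsection{Pohozaev-type inequality}

Fix a vector field $X\in C_0^\infty(\RR^N;\RR^N)$, and for $u,w\in C_0^\infty(\RR^N)$ let
\begin{align*}
	b(u,w):=\int_{\RR^N}(X\cdot\nabla u)\,\overline w\,dx.
\end{align*}
We have $|\xi|^{1-s}\leq\kappa|\xi|^s+C_\kappa$, where
\begin{align}\label{kappa}
	\kappa>0\text{ is arbitrary if }s>1/2,\qquad\kappa=1\text{ if }s=1/2.
\end{align}
Therefore, by Plancherel's theorem and \eqref{product1},
\begin{align}\label{b_bound}
	|b(u,w)|\leq\big\||\xi|^{1-s}\widehat u\big\|\,[Xw]\leq\big(\kappa[u]+C_\kappa\|u\|\big)\big(\|X\|_\infty[w]+C\|w\|\big).
\end{align}
Thus $b$ extends continuously to $H^s(\RR^N)\times H^s(\RR^N)$, and so does the integration by parts formula
\begin{align}\label{b_parts}
	b(u,w)+\overline{b(w,u)}=-(u\dv X,w).
\end{align}
Finally, we introduce the bounded kernel
\begin{align}\label{kernel}
	K(x,y):=\dv X(x)+\dv X(y)-(N+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
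\end{align}

\begin{proposition}\label{pohozaev_prop}
Assume that $X\cdot\nu\leq0$ a.e. on $\partial\Omega$. Then, for every $n$ and every $u\in E_n$,
\begin{align}\label{pohozaev}
	-2\Re\,b(u,Au)\leq\iint K\,|\delta u|^2\,d\mu.
\end{align}
\end{proposition}

\begin{proof}
Let $\Phi_r$ be the flow of $X$. For $0\leq r\leq1$ write $f_r:=f\circ\Phi_{-r}$, so that $\partial_rf_r=-X\cdot\nabla f_r$ when $f$ is smooth. Uniformly on $\RR^N$ we have $D\Phi_r=I+rDX+O(r^2)$, and hence
\begin{align*}
	\det D\Phi_r=1+r\dv X+O(r^2),\qquad\Phi_r(x)-\Phi_r(y)=x-y+r\big(X(x)-X(y)\big)+O(r^2|x-y|).
\end{align*}
For $f\in H^s(\RR^N)$, a change of variables then gives $\|f_r\|\leq C\|f\|$ and
\begin{align}\label{energy_derivative}
	[f_r]^2=\iint\big(1+rK+O(r^2)\big)|\delta f|^2\,d\mu.
\end{align}
Moreover,
\begin{align}\label{l2_derivative}
	\lim_{r\to0^+}\frac1r(f_r-f,w)=-b(f,w)\qquad\text{for all }f,w\in H^s(\RR^N).
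\end{align}
Indeed, for $f,w\in C_0^\infty(\RR^N)$ the quotient equals $-\frac1r\int_0^rb(f_\tau,w)\,d\tau$. This tends to $-b(f,w)$, and by \eqref{b_bound} and \eqref{energy_derivative} it is bounded by $C\|f\|_{H^s}\|w\|_{H^s}$ uniformly in $r$. So \eqref{l2_derivative} follows by density.

Next, the flow preserves the exterior condition. For $f\in C_0^\infty(\RR^N)$, the divergence theorem gives
\begin{align*}
	\frac{d}{dr}\int_{\Omega^c}|f_r|^2\,dx=\int_{\Omega^c}|f_r|^2\dv X\,dx+\int_{\partial\Omega}|f_r|^2\,X\cdot\nu\,d\sigma\leq C\int_{\Omega^c}|f_r|^2\,dx.
\end{align*}
Hence $\|f_r\|_{L^2(\Omega^c)}\leq C\|f\|_{L^2(\Omega^c)}$, and by density this holds for all $f\in L^2(\RR^N)$. In particular $u_r\in V$.

We may therefore take $w=u_r-u$ in \eqref{weak}, which yields
\begin{align*}
	2\Re\,(u_r-u,Au)=2\Re\,\E(u_r-u,u)=[u_r]^2-[u]^2-[u_r-u]^2\leq[u_r]^2-[u]^2.
\end{align*}
Divide by $r$ and let $r\to0^+$. Since $Au\in E_n\subset H^s(\RR^N)$, \eqref{l2_derivative} and \eqref{energy_derivative} give \eqref{pohozaev}.
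\end{proof}

\subsection{Unique continuation}

\begin{lemma}\label{uc_lemma}
If $z\in\D(A)$ and $z=Az=0$ a.e. in a non-empty open set $U\subset\Omega$, then $z=0$.
\end{lemma}

\begin{proof}
Take a ball $B$ with $\overline B\subset U$, and consider the smooth functions
\begin{align*}
	F_\alpha(x):=\int_{\Omega\setminus U}z(y)\,|x-y|^{-\alpha}\,dy,\qquad x\in B.
\end{align*}
For $\varphi\in C_0^\infty(B)$ we have $0=(Az,\varphi)=\E(z,\varphi)=-c_{N,s}\int_BF_{N+2s}\,\overline\varphi\,dx$, so $F_{N+2s}=0$. Since $\Delta F_\alpha=\alpha(\alpha+2-N)F_{\alpha+2}$, it follows that $F_{N+2s+2k}=0$ for all integers $k\geq0$.

In these integrals $|x-y|$ stays in a compact interval $J\subset(0,\infty)$. By Weierstrass' theorem, the functions $t^{-N-2s-2k}$ span a dense subspace of $C(J)$. Approximating $e^{-t^2}$, we find that $z*e^{-|\cdot|^2}$ vanishes in $B$. This convolution is real analytic, so it vanishes in $\RR^N$. Taking Fourier transforms gives $z=0$.
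\end{proof}

\section{Fractional Schr\"odinger equation}\label{schr_sec}

\subsection{The multiplier estimate}

In this section $X\in C_0^\infty(\RR^N;\RR^N)$ is any field such that
\begin{align}\label{field}
	X\cdot\nu\leq0\ \text{ a.e. on }\partial\Omega,\qquad DX=I\ \text{ in }\Omega\setminus\omega,\qquad 2\|X\|_\infty<T\ \text{ if }s=1/2.
\end{align}
Such a field exists under the assumptions of Theorem \ref{main_thm}. Indeed, the compact set $\overline{\Omega\setminus\omega}$ lies at distance at least $\varepsilon$ from $\Gamma_0$. Take $X(x)=\theta(x)\,x$, where the smooth cut-off $0\leq\theta\leq1$ equals $1$ near this set and is supported in its $\varepsilon'$-neighborhood, $\varepsilon'<\varepsilon$. Then $X=0$ on $\Gamma_0$, $X\cdot\nu=\theta\,x\cdot\nu\leq0$ a.e. on the rest of $\partial\Omega$, and $\|X\|_\infty\leq R+\varepsilon'$. So \eqref{field} holds for small $\varepsilon'$.

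With $|\cdot|$ the operator norm of a matrix, define the weight and the Gramian
\begin{align*}
	\eta(x):=2(N+s)\,|DX(x)-I|,\qquad Gv_0:=\int_0^Te^{-itA}\big(\eta\,e^{itA}v_0\big)\,dt.
\end{align*}
The function $\eta\geq0$ is bounded and Lipschitz, and it vanishes in $\Omega\setminus\omega$. The operator $G$ is bounded, self-adjoint and non-negative on $L^2(\Omega)$.

\begin{proposition}\label{multiplier_prop}
Assume \eqref{field}. There are constants $c,C>0$, independent of $n$, such that
\begin{align}\label{multiplier}
	c\,[v_0]^2\leq\Re\,(Gv_0,Av_0)+C\|v_0\|\,[v_0]\qquad\text{for all }v_0\in E_n.
\end{align}
\end{proposition}

\begin{proof}
Put $M:=DX(x)-I$ and $e:=(x-y)/|x-y|$. Taylor's formula for $|x-y|\leq1$, and the boundedness of all terms for $|x-y|>1$, give
\begin{align}\label{kernel_bound}
	K(x,y)=\dv X(x)-2s+\tr M-(N+2s)\,Me\cdot e+O(\rho)\leq\dv X(x)-2s+\eta(x)+C\rho.
\end{align}
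Let $v(t):=e^{itA}v_0$, a smooth curve in $E_n$ with $v_t=iAv$. We use in turn \eqref{b_parts}, Proposition \ref{pohozaev_prop}, and \eqref{kernel_bound} together with \eqref{product2} for $g=\dv X+\eta$:
\begin{align*}
	\frac{d}{dt}\Im\,b(v,v)=\Re\,b(Av,v)-\Re\,b(v,Av)&=-2\Re\,b(v,Av)-\Re\,(v\dv X,Av)\\
	&\leq\iint K\,|\delta v|^2\,d\mu-\Re\,\E(v\dv X,v)\\
	&\leq-2s[v]^2+\Re\,(\eta v,Av)+C\|v\|\,[v].
\end{align*}
By \eqref{b_bound} and $\|v\|\leq C[v]$, we also have $|b(v,v)|\leq\kappa\|X\|_\infty[v]^2+C\|v\|\,[v]$, with $C$ depending on $\kappa$. Since $\|v\|$ and $[v]$ are constant in time, integration over $(0,T)$ gives \eqref{multiplier} with
\begin{align*}
	c=2sT-2\kappa\|X\|_\infty.
\end{align*}
Now recall \eqref{kappa}. If $s>1/2$, we choose $\kappa$ so small that $c>0$. If $s=1/2$, then $c=T-2\|X\|_\infty>0$.
\end{proof}

\subsection{Observability and proof of the controllability result}

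\begin{theorem}\label{obs_thm}
Assume \eqref{field}. There is $\gamma>0$ such that
\begin{align}\label{obs}
	\gamma\|v_0\|^2\leq(Gv_0,v_0)=\int_0^T\!\!\int_\omega\eta\,|e^{itA}v_0|^2\,dx\,dt\qquad\text{for all }v_0\in L^2(\Omega).
\end{align}
\end{theorem}

\begin{proof}
Let $\gamma_n\geq0$ be the minimum of $(Gw,w)$ over $\{w\in E_n:\|w\|=1\}$, attained at $w_n$. The sequence $\gamma_n$ is non-increasing, and by density \eqref{obs} holds with $\gamma:=\lim\gamma_n$. Suppose that $\gamma=0$.

The minimizer satisfies $(Gw_n,\varphi)=\gamma_n(w_n,\varphi)$ for all $\varphi\in E_n$. The choice $\varphi=Aw_n$ gives $(Gw_n,Aw_n)=\gamma_n[w_n]^2$, so \eqref{multiplier} becomes
\begin{align*}
	(c-\gamma_n)\,[w_n]\leq C.
\end{align*}
Thus $(w_n)$ is bounded in $V$, and a subsequence converges in $L^2(\Omega)$ to some $w$ with $\|w\|=1$ and $(Gw,w)=0$. Consequently, for all $t\in[0,T]$, $e^{itA}w$ vanishes in the open set $U:=\{x\in\Omega:\eta(x)>0\}$. This set is not empty: otherwise $DX=I$ in $\Omega$, and $N|\Omega|=\int_{\partial\Omega}X\cdot\nu\,d\sigma\leq0$.

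For $0<\tau\leq T$, the function $z_\tau:=\int_0^\tau e^{itA}w\,dt$ belongs to $\D(A)$, and $iAz_\tau=e^{i\tau A}w-w$. So $z_\tau$ and $Az_\tau$ both vanish in $U$, and $z_\tau=0$ by Lemma \ref{uc_lemma}. Hence $w=\lim_{\tau\to0^+}z_\tau/\tau=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We have seen that a field satisfying \eqref{field} exists. By Theorem \ref{obs_thm}, $G$ is invertible, and its inverse has norm at most $1/\gamma$. The control
\begin{align*}
	h(t):=-i\eta\,e^{itA}G^{-1}u_0
\end{align*}
vanishes outside $\omega$ and satisfies $\|h\|_{L^2(\omega\times(0,T))}\leq\gamma^{-1}\sqrt T\,\|\eta\|_\infty\|u_0\|$. By \eqref{duhamel},
\begin{equation*}
	u(T)=e^{iTA}\big(u_0-GG^{-1}u_0\big)=0.\qedhere
\end{equation*}
\end{proof}

\section{The one-dimensional problem}\label{1d_sec}

On an interval, \cite[Theorem 3.1]{biccari} allows any non-empty open control region, with $T>4$ when $s=1/2$. It is proved there by a separate method, based on Ingham's inequality and the spectral asymptotics of \cite{kwasnicki}. Since Section \ref{schr_sec} uses $\omega$ and $T$ only through \eqref{field}, a different choice of $X$ gives this result too, with a shorter time.

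\begin{theorem}\label{1d_thm}
Let $\Omega=(-1,1)$, and let the open set $\omega\subset\Omega$ contain $(x_1,x_2)$, where $-1<x_1<x_2<1$. The conclusion of Theorem \ref{main_thm} holds in each of the following cases:
\begin{enumerate}
	\item[(i)] $s\in(1/2,1)$ and $T>0$;
	\item[(ii)] $s=1/2$ and $T>2\max\{1+x_1,1-x_2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X(x)=\theta_1(x)(x+1)+\theta_2(x)(x-1)$, where the smooth cut-offs $0\leq\theta_1,\theta_2\leq1$ have disjoint compact supports and equal $1$ near $[-1,x_1]$ and near $[x_2,1]$, respectively. Then $X(\pm1)=0$ and $X'=1$ in $\Omega\setminus\omega$. By shrinking the supports, $\|X\|_\infty$ can be made arbitrarily close to $\max\{1+x_1,1-x_2\}$. So \eqref{field} holds, and Section \ref{schr_sec} applies.
\end{proof}

\section{Conclusion and open problems}\label{open_sec}

We have shown that \eqref{control} is null controllable whenever a field satisfying \eqref{field} exists. The boundary of $\Omega$ enters the argument only through the divergence theorem. Two questions are not answered here.

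\begin{itemize}
	\item \textit{Cost of the control.} The constant $\gamma$ in \eqref{obs} comes from compactness. It would be interesting to estimate it, in particular as $T\to0^+$ for $s>1/2$.
	\item \textit{Geometric control and minimal time.} Condition \eqref{field} is only a sufficient one. By analogy with the wave equation \cite{blr}, one expects that for $s=1/2$ and smooth $\Omega$ the admissible regions and the minimal time are determined by rays of unit speed reflected at $\partial\Omega$. The time in Theorem \ref{1d_thm}(ii) agrees with this prediction, but we have not proved that it is minimal.
\end{itemize}

\end{document}
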